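# The metric Ramsey theorem from nested extremal subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof that every $n$-point metric space has a subset of size at least $n^{1-\varepsilon}$ that embeds into an ultrametric, and hence into Hilbert space, with distortion $8/\varepsilon$. This is the main theorem of Bartal, Linial, Mendel and Naor, with distortion of optimal order. Earlier proofs build the subset by decomposing the space. We instead pass to subsets in which the optimum is proportionally smallest, and observe that balls in such a subset must grow. The same argument proves the ultrametric skeleton theorem for every distortion greater than 2.

## 1. Introduction

An *ultrametric* is a metric $u$ satisfying $u(x,z)\le\max\{u(x,y),u(y,z)\}$. Call a subset $S$ of a metric space $(X,d)$ **$D$-good** if it carries an ultrametric $u$ with $d\le u\le Dd$. The empty set counts as good. Balls are closed.

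Bartal, Linial, Mendel and Naor [BLMN, Theorem 1.3] proved that, for every $\alpha>1$, every $n$-point metric space has an $\alpha$-good subset of size at least
$$n^{1-C\log(2\alpha)/\alpha},$$
where $C$ is an absolute constant. In particular, some subset of size $n^{1-\varepsilon}$ embeds into Hilbert space with distortion $O(\log(1/\varepsilon)/\varepsilon)$. They also showed that distortion $\Omega(1/\varepsilon)$ is necessary. We prove the following stronger form of their theorem.

**Theorem 1.** *For every integer $k\ge1$, every $n$-point metric space has an $8k$-good subset of size at least $n^{k/(k+1)}$.*

### Previous results

The following distortions are known for subsets of size $n^{1-1/t}$.

| Source | Distortion | Method |
|---|---|---|
| Bartal–Linial–Mendel–Naor [BLMN] | $O(t\log t)$ | metric composition and iterated refinement |
| Mendel–Naor [MN1] | $128t$ | padded random partitions |
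| Blelloch–Gu–Sun [BGS] | $18.5t$ | partitions from one random permutation |
| Bartal [B] | $8t$ | deterministic ball carving |
| Abraham–Chechik–Elkin–Filtser–Neiman [ACEFN] | $8t-2$ | deterministic ball carving |
| Naor–Tao [NT] | $2et$ | random fragmentation |

The simplest proofs I know of are those of Naor–Tao and Bartal.

Naor and Tao prove a weighted random fragmentation lemma and iterate it over all scales. They then randomize the scales and apply Jensen's inequality. Their proof has the best known constant and works for every distortion $D>2$.

Bartal first proves a decomposition lemma. It chooses a centre that optimizes a ratio of ball sizes, and finds a light shell around it by pigeonhole. He then recurses on both sides of the shell. The recursion is analysed through the strengthened induction hypothesis that each $Z\subseteq X$ has a good subset of size
$$|Z|\Big/\max_{z\in Z}\big|Z\cap B(z,\tfrac14\operatorname{diam}Z)\big|^{1/t}.$$
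Mendel's recent short proof of the ultrametric skeleton theorem [M] also rests on Bartal's lemma.

### What is new

The contribution is the proof in Section 2. It consists of one extremal choice per scale and one inequality, which is multiplied along the balls around a single point. There is no decomposition lemma, no search for a good radius, no strengthened induction hypothesis and no randomness. The reason is that in an extremal set the inequality holds for *every* centre and *every* radius in the relevant range.

Section 3 is not needed for Theorem 1. It shows that the same argument gives the weighted theorem of [BLMN], the range $D>2$, and the ultrametric skeleton theorem. The constants in the last of these are less than half of those in [M, Section 3].

The proof gives no efficient algorithm, and it does not reach the Naor–Tao constant $2e$.

### Credit

The gluing lemma below is standard and appears in some form in all earlier proofs. Growing a ball in $k$ steps goes back to Awerbuch [A]. Telescoping over scales is central to [MN1], [NT] and [B]. Our radii are Bartal's, which is why the constant 8 recurs. Choosing a subset that extremizes a ratio is modelled on Petridis's proof of Plünnecke's inequality [P]. To my knowledge, this device has not been applied to the metric Ramsey problem before.

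## 2. Proof of Theorem 1

**Gluing lemma.** *Let $t>0$ and let $S,T$ be $D$-good. If $\operatorname{diam}(S\cup T)\le Dt$ and $d(x,y)\ge t$ for all $x\in S$, $y\in T$, then $S\cup T$ is $D$-good.*

*Proof.* On each of $S$ and $T$, replace the ultrametric $u$ by $\min\{u,Dt\}$. Set $u=Dt$ between $S$ and $T$. Then $d\le u\le Dd$. A triangle that meets both sets has two sides equal to $Dt$ and the third at most $Dt$, so $u$ is an ultrametric. ∎

**Proof of Theorem 1.** For $A\subseteq X$, let $f(A)$ be the largest size of an $8k$-good subset of $A$. Rescale so that $\operatorname{diam}X\le 8k$, and put $X_{-1}=X$. For $j=0,1,2,\dots$ make the following choice.

> Among the nonempty subsets of $X_{j-1}$ of diameter at most $8k\cdot2^{-j}$, let $X_j$ maximize the ratio $\rho_j=|X_j|/f(X_j)$.

Then $\rho_0\ge n/f(X)$. Some $X_m$ is a single point $\{x\}$, and $\rho_m=1$. Write
$$B_j(r)=\{y\in X_j:\ d(x,y)\le r2^{-j}\}.$$

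Fix $0\le j<m$ and $0\le r\le 2k-1$, and put $A=B_j(r)$ and $A^+=B_j(r+1)$. Points of $A$ and points of $X_j\setminus A^+$ are more than $2^{-j}$ apart. The gluing lemma, and then the maximality of $\rho_j$, give
$$\frac{|X_j|}{\rho_j}=f(X_j)\ \ge\ f(A)+f(X_j\setminus A^+)\ \ge\ f(A)+\frac{|X_j|-|A^+|}{\rho_j}.\tag{1}$$
So $\rho_jf(A)\le|A^+|$. Also $\operatorname{diam}A^+\le4k\cdot2^{-j}$, so $A^+$ was a candidate for $X_{j+1}$. Therefore
$$\rho_j\,f(A)\ \le\ |A^+|\ \le\ \rho_{j+1}\,f(A^+).\tag{2}$$

Apply (2) for $r=k,\dots,2k-1$, and note that $B_j(k)\supseteq B_{j+1}(2k)$. This gives
$$f\big(B_j(2k)\big)\ \ge\ (\rho_j/\rho_{j+1})^k\,f\big(B_{j+1}(2k)\big).$$
Multiplying over $j=0,\dots,m-1$, we obtain
$$f(X)\ \ge\ (\rho_0/\rho_m)^k\ \ge\ \big(n/f(X)\big)^k .$$
Hence $f(X)\ge n^{k/(k+1)}$. ∎

### The statement in [BLMN]

For $\alpha\ge8$, take $k=\lfloor\alpha/8\rfloor$. For $1<\alpha<8$, take a single point. In both cases we get an $\alpha$-good subset of size at least
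$$n^{1-8/\alpha}\ \ge\ n^{1-C\log(2\alpha)/\alpha},\qquad C=8/\log2 .$$
With $\alpha=8/\varepsilon$ and $0<\varepsilon<1$, this is a subset of size at least $n^{1-\varepsilon}$ with distortion $8/\varepsilon$.

For completeness, here is the classical isometric embedding of a finite ultrametric space $(S,u)$ into Hilbert space. Let $0=a_0<a_1<\dots<a_p$ be the values of $u$, and let $P_i(x)$ be the $u$-ball of radius $a_i$ around $x$. Take orthonormal vectors $e_{i,P}$ and map
$$x\ \longmapsto\ \sum_{i=0}^{p-1}\sqrt{\tfrac12\big(a_{i+1}^2-a_i^2\big)}\;e_{i,P_i(x)} .$$
If $u(x,y)=a_l$, then $P_i(x)\ne P_i(y)$ exactly when $i<l$. The squared distance between the images is therefore $\sum_{i<l}(a_{i+1}^2-a_i^2)=a_l^2$.

This completes the proof of [BLMN, Theorem 1.3].

## 3. Weights, distortion near 2, and skeletons

The proof above used very little about $f$. Changing $f$ gives a much more general result.

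**Theorem 2.** *Let $k,L\ge1$ be integers, let $0<q<1$, and put*
$$D=\frac{2k}{q-q^{L+1}},\qquad\theta=\frac{k}{k+L},\qquad K=2D+2q^{-L}+1 .$$
*For every Borel probability measure $\mu$ on a compact metric space $X$, there is a Borel probability measure $\nu$ with $D$-good support such that*
$$\nu\big(B(y,r)\big)\le\mu\big(B(y,Kr)\big)^\theta\qquad\text{for all }y\in X,\ r\ge0.\tag{3}$$

It has three consequences.

* **Skeletons.** Take $L=1$, $q=\frac12$ and $k=t-1$. This gives the ultrametric skeleton theorem of Mendel and Naor [MN2, MN3] with exponent $1-1/t$, distortion $8(t-1)$ and dilation $K=16t-11$. The original proof has dilation $\exp(O(t^2))$. The proof in [M, Section 3] has distortion $16t$ and dilation $33t$. We do not treat the two-sided version that is also proved in [M].

* **Weights.** Let $X$ be finite and $S=\operatorname{supp}\nu$. Taking $r=0$ in (3) gives $\sum_{x\in S}\mu(\{x\})^\theta\ge1$. This implies the weighted theorem [BLMN, Theorem 3.7′]. For uniform $\mu$ it says that $|S|\ge n^\theta$.

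* **Every distortion above 2.** Take $k=1$ and $q=\theta^{1/L}$. Then $2/D=(1-\theta)\theta^{\theta/(1-\theta)}$, which is exactly the Naor–Tao trade-off at $\theta=\frac12,\frac13,\frac14,\dots$. Since $D\to2$ as $L\to\infty$, we also recover the polynomial lower bound in [BLMN, Theorem 1.6(b)].

**Proof of Theorem 2.** Rescale so that $\operatorname{diam}X\le1$. In Steps 1–3, assume that $Z=\operatorname{supp}\mu$ is finite.

*Step 1: the extremal sets.* Call a nonnegative measure on $Z$ *admissible* if it has $D$-good support and satisfies (3). Scaling an admissible measure down keeps it admissible.

For $A\subseteq Z$, let $f(A)$ be the largest mass of an admissible measure supported in $A$. The maximum exists because these measures form a finite union of compact sets. The function $f$ is monotone, and $f(\{x\})=\mu(\{x\})^\theta>0$ for $x\in Z$. It suffices to prove $f(Z)\ge1$.

Put $X_{-1}=Z$. For $j\ge0$, among the nonempty subsets of $X_{j-1}$ of diameter at most $Dq^j$, let $X_j$ maximize $\rho_j=\mu(X_j)/f(X_j)$. Thus $\rho_0\ge1/f(Z)$. Put
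$$N_j=\{z\in Z:\ d(z,X_j)\le q^{j-L}\},$$
and let $m\ge0$ be the first index with
$$f(X_m)\ge\mu(N_m)^\theta.\tag{4}$$
Such an index exists, because $N_j=X_j$ is a single point for large $j$. If $m\le L$, then $N_m=Z$ and (4) gives $f(Z)\ge1$. So assume that $s=m-L\ge1$.

*Step 2: gluing.* Let $0\le j<m$, and let $A,A'\subseteq X_j$ be such that all distances between them exceed $q^j$. We claim that
$$f(X_j)\ge f(A)+f(A').$$

Suppose not. Add optimal measures for $A$ and $A'$, and scale the sum down to a measure $\nu$ of mass
$$\min\{f(A)+f(A'),\ \mu(N_j)^\theta\}.$$
Since $j<m$, this mass exceeds $f(X_j)$. The support of $\nu$ is $D$-good by the gluing lemma.

A ball that meets at most one of $A,A'$ satisfies (3). If $B(y,r)$ meets both, then $q^j<2r$. Every point of $N_j$ is then within $r+Dq^j+q^{j-L}\le Kr$ of $y$, so
$$\nu(B(y,r))\le\mu(N_j)^\theta\le\mu(B(y,Kr))^\theta .$$
Thus $\nu$ is admissible, contradicting the definition of $f(X_j)$. This proves the claim.

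For nonempty $A\subseteq X_j$, put $A^+=\{z\in X_j: d(z,A)\le q^j\}$. By the claim, computation (1) holds with $\mu$ in place of cardinality. As in (2), for $0\le j<m$ we obtain
$$\rho_jf(A)\le\mu(A^+),\qquad\text{and}\qquad \mu(A^+)\le\rho_{j+1}f(A^+)\ \text{ if }\operatorname{diam}A^+\le Dq^{j+1}.\tag{5}$$

*Step 3: growth.* We define nonempty sets $H_j\subseteq X_j$ with $\operatorname{diam}H_j\le Dq^{j+1}$, for $0\le j<m$. Start with $H_s=\dots=H_{m-1}=X_m$. For $j=s-1,\dots,0$, obtain $H_j$ from $H_{j+L}$ by applying the operation $A\mapsto A^+$ of $X_j$ exactly $k$ times. Every set that arises has diameter at most
$$Dq^{j+L+1}+2kq^j=Dq^{j+1}.$$
So (5) gives $f(H_j)\ge(\rho_j/\rho_{j+1})^kf(H_{j+L})$. Multiplying over $0\le j<s$ and cancelling, we get
$$f(Z)^L\ \ge\ \prod_{j=0}^{L-1}f(H_j)\ \ge\ (\rho_0/\rho_s)^k\,f(X_m)^L.\tag{6}$$

Next, apply the first inequality of (5) with $j=s$ and $A=X_m$. Here $A^+\subseteq N_m$, so by (4),
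$$\rho_sf(X_m)\le\mu(N_m)\le f(X_m)^{1+L/k}.$$
That is, $f(X_m)^L\ge\rho_s^k$. Now (6) gives $f(Z)^L\ge\rho_0^k\ge f(Z)^{-k}$, and hence $f(Z)\ge1$.

*Step 4: general $\mu$.* Let $\mu_i$ be the image of $\mu$ under a Borel map $X\to X$ that has finite range and moves each point by at most $1/i$. Let $\nu_i$ be the probability measure obtained above for $\mu_i$. By compactness, we may pass to a subsequence along which $\nu_i$ converges weakly to a probability measure $\nu$.

For $r'>r$, the portmanteau theorem applied to the open ball of radius $r'$ gives
$$\nu(B(y,r))\le\liminf_i\nu_i(B(y,r'))\le\lim_i\mu\big(B(y,Kr'+1/i)\big)^\theta=\mu(B(y,Kr'))^\theta .$$
Letting $r'\downarrow r$ proves (3).

Any points $x_0,\dots,x_p$ of a $D$-good set satisfy
$$d(x_0,x_p)\le D\max_{1\le l\le p}d(x_{l-1},x_l).\tag{7}$$
Each $x\in S=\operatorname{supp}\nu$ satisfies $d(x,\operatorname{supp}\nu_i)\to0$, so (7) also holds in $S$. For $x,y\in S$ define
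$$u(x,y)=D\,\inf\ \max_l d(x_{l-1},x_l),$$
where the infimum is over finite chains $x=x_0,\dots,x_p=y$ in $S$. Concatenating chains gives the ultrametric inequality. The one-step chain gives $u\le Dd$, and (7) gives $u\ge d$. So $S$ is $D$-good. ∎
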